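\documentclass[letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[all]{xy}

\title{Cubical and simplicial enrichments of monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{s\Set}
\newcommand{\qSet}{q\Set}
\newcommand{\qsSet}{q_\Sigma\Set}
\newcommand{\Op}{\mathrm{op}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
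\newcommand{\sP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\KK}{\mathsf{K}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
  We show that every symmetric monoidal model category is enriched over Isaacson's category $\qsSet$ of symmetric cubical sets, and that the category of such enrichments is contractible. No smallness condition, monoid axiom, or cofibrancy of the unit is needed. We then show that a monoidal model category, symmetric or not, is monoidally Quillen equivalent to a combinatorial simplicial one if and only if its underlying $\infty$-category is presentable. This solves Hovey's tenth problem for all presentable homotopy theories.
\end{abstract}

\maketitle

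\tableofcontents

\section{Introduction}
Every model category has mapping spaces \cite{dwyerkan}, but they need not come from an enrichment with tensors and cotensors. There are two ways to repair this. One can keep simplicial sets as the model for spaces and change the model category, as Dugger \cite{duggerreplacing} and Rezk, Schwede and Shipley \cite{rss} do. Or one can keep the model category and change the model for spaces.

Isaacson takes the second route in \cite{isaacson}. He constructs a symmetric monoidal model category $\qsSet$ of symmetric cubical sets, Quillen equivalent to $\sSet$. He then proves that a symmetric monoidal model category is enriched over $\qsSet$ if it is combinatorial, satisfies the monoid axiom, and has a cofibrant unit \cite[Theorems 7.2 and 10.1]{isaacson}. These three hypotheses serve to produce a cylinder on the unit with a strictly associative multiplication. Lawson later observed that a bare cylinder on a cofibrant unit gives a monoidal left Quillen functor out of the non-symmetric category $\qSet$ of ordinary cubical sets \cite{lawson}.

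For monoidal model categories, the first route is the tenth problem on Hovey's list \cite{hoveylist}: is every monoidal model category monoidally Quillen equivalent to a simplicial one? Nikolaus and Sagave showed that presentably symmetric monoidal $\infty$-categories have simplicial symmetric monoidal models \cite{nikolaussagave}. Arakawa recently solved Hovey's problem for combinatorial \emph{symmetric} monoidal model categories satisfying Muro's strengthening of the unit axiom \cite{arakawa}. His proof also uses a model structure on symmetric cubical sets. His non-symmetric analogue concerns semi-model categories.

In this paper we'll go further along both routes. ``Monoidal model category'' is always meant in Hovey's sense, recalled in Section \ref{section:unit}.
\begin{enumerate}
\item \emph{Every} symmetric monoidal model category has a $\qsSet$ enrichment compatible with its product, and the category of these enrichments is contractible (Theorem \ref{theorem:main}).
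\item Hovey's unit axiom implies Muro's (Theorem \ref{theorem:unit}). Every monoidal model category has a monoidal model structure with the same weak equivalences and a cofibrant unit (Theorem \ref{theorem:plus}). Muro \cite{muro} constructed this structure assuming his axiom, cofibrant generation, and further smallness conditions.
\item A monoidal model category is monoidally Quillen equivalent to a combinatorial simplicial monoidal model category if and only if its underlying $\infty$-category is presentable. Three Quillen equivalences suffice, and they may be chosen symmetric if the given category is symmetric (Theorem \ref{theorem:hovey}).
\end{enumerate}
Thus (1) removes all three hypotheses from Isaacson's theorem and adds uniqueness. We'll show by example that the unit axiom and the symmetry cannot be dropped from it, and that $\qsSet$ cannot be replaced by $\sSet$. Result (3) covers all combinatorial monoidal model categories, but it asks for neither local presentability nor cofibrant generation of the given model. We don't settle Hovey's problem for non-presentable homotopy theories.

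The paper has two parts. In part \ref{part:one} we'll prove (2), then (1), and give the examples. The key to (1) is that a multiplicative interval is contractible as soon as its endpoints are joined by a path, so that no homotopy theory of monoids is required. In part \ref{part:two} we'll prove (3). The non-symmetric case rests on a lax monoidal cofibrant replacement functor, and the symmetric case on (1).

\part{Cubical enrichments}\label{part:one}

\section{The unit of a monoidal model category}\label{section:unit}
Our model categories are locally small and have all small limits and colimits. Factorizations need not be functorial. We write $\odot$ for pushout-products and $\Cell S$ for the closure of a class $S$ under coproduct, cobase change, transfinite composition, and retract. A map is \emph{$S$-injective} if it has the right lifting property with respect to $S$.

A \emph{monoidal model category} \cite[\S4.2]{hovey} is a model category $\sC$ with a biclosed monoidal structure $(\otimes,e)$ such that $\otimes$ is a left Quillen bifunctor and the \emph{unit axiom} holds: if $q:u\to e$ is a cofibrant replacement, then $q\otimes X$ and $X\otimes q$ are weak equivalences for all cofibrant $X$. The axiom does not depend on $q$, and it is automatic when $e$ is cofibrant. Likewise, a \emph{$\sC$-model category} is a model category $\sD$ with a closed left $\sC$-action which is a left Quillen bifunctor, such that $q\otimes X$ is a weak equivalence for cofibrant $X\in\sD$. We write $Y^A$ for cotensors.

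Throughout this section $\sC$ is a monoidal model category, and $q:u\to e$ is an \emph{acyclic fibration} with $u$ cofibrant.

\subsection{The two unit axioms agree}
Muro's \emph{very strong unit axiom} asks for a cofibrant replacement of $e$ which stays a weak equivalence after tensoring with an arbitrary object on either side. It is an extra hypothesis in \cite{muro} and part of the definition in \cite{arakawa}. Both authors note that they know no example in which it fails.

\begin{theorem}\label{theorem:unit}
  Suppose $\sD$ is a $\sC$-model category. Then $q\otimes X$ is a weak equivalence for every $X\in\sD$. In particular, $u\otimes{-}$ preserves and reflects weak equivalences.
\end{theorem}
\begin{proof}
  Choose a cofibrant replacement $c:X'\to X$ and a fibrant replacement $r:u\otimes X\to Y$. Let $r^\flat$ be the adjoint of $r$, and consider the maps
  \begin{equation*}
    \xymatrix@C=3pc{u\otimes X'\ar[r]^{u\otimes c} & u\otimes X\ar[r]^{q\otimes X} & X\ar[r]^{r^\flat} & Y^u.}
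  \end{equation*}
  The composite of the first two is $c\circ(q\otimes X')$, a weak equivalence. It suffices to show that the composite of the last two is a weak equivalence, for then $q\otimes X$ is invertible in $\Ho\sD$.

  The transformation $q\otimes{-}$ of left Quillen functors is a weak equivalence on cofibrant objects, so its mate $Y^q:Y\to Y^u$ is a weak equivalence at the fibrant object $Y$ \cite[Corollary 1.4.4]{hovey}. We'll show that $r^\flat\circ(q\otimes X)$ agrees in $\Ho\sD$ with the weak equivalence $Y^q\circ r$. The adjoints of these two maps are, respectively,
  \begin{equation*}
    r\circ\big((u\otimes q)\otimes X\big)\qquad\text{and}\qquad r\circ\big((q\otimes u)\otimes X\big).
  \end{equation*}
  Factor the fold map of $u$ as a cofibration $u\amalg u\to C$ followed by a weak equivalence $\pi:C\to u$. Since $q$ is an acyclic fibration, there is a lift $h$ in
  \begin{equation*}
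    \xymatrix@C=5pc{(u\amalg u)\otimes u\ar[r]^-{(u\otimes q,\;q\otimes u)}\ar[d] & u\ar[d]^q\\
      C\otimes u\ar[r]_-{q\pi\otimes q}\ar@{.>}[ur]^h & e.}
  \end{equation*}
  The adjoint of $r\circ(h\otimes X)$ is a map $u\otimes X\to Y^C$. Its composites with the two restrictions $Y^C\to Y^u$ are the maps we are comparing. Both restrictions are retractions of the weak equivalence $Y^\pi$, so they are equal in $\Ho\sD$.
\end{proof}

Applying the theorem to $\sC$ with its product reversed, we see that $X\otimes q$ is also a weak equivalence for all $X\in\sC$. So Muro's axiom always holds.

\begin{definition}[{cf.~\cite[\S8]{isaacson}, \cite{muro}}]
  A map $k$ in $\sC$ is a \emph{virtual cofibration} if $k\odot f$ and $f\odot k$ are (acyclic) cofibrations for every (acyclic) cofibration $f$ of $\sC$.
\end{definition}
The virtual cofibrations include the cofibrations and $\emptyset\to e$. They are closed under $\odot$ and $\Cell$.

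\begin{lemma}\label{lemma:virtual}
  Suppose $k$ and $f$ are virtual cofibrations and $k$ is a weak equivalence. Then $k\odot f$ and $f\odot k$ are weak equivalences, as is every map in $\Cell\{k\}$.
\end{lemma}
\begin{proof}
  By Theorem \ref{theorem:unit}, the cofibration $u\otimes k$ is acyclic. Hence $u\otimes{-}$ takes $k\odot f$ and every map in $\Cell\{k\}$ to acyclic cofibrations, and it reflects weak equivalences. For $f\odot k$, use ${-}\otimes u$.
\end{proof}

\subsection{Making the unit cofibrant}
The classes of maps in the next proof are those of \cite{muro}. What is new is a factorization that avoids the small object argument.

\begin{theorem}\label{theorem:plus}
  The category $\sC$ has a monoidal model structure $\sC^+$ with the same weak equivalences, whose cofibrations are the maps in
  \begin{equation*}
    \Cell\big(\{\text{cofibrations of $\sC$}\}\cup\{\emptyset\to e\}\big).
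  \end{equation*}
  The identity $\sC\to\sC^+$ is a left Quillen equivalence, and every $\sC$-model category is a $\sC^+$-model category.
\end{theorem}
\begin{proof}
  Call the displayed maps $+$-cofibrations. They are virtual cofibrations. Factor $(q,\id):u\amalg e\to e$ as a cofibration $(a,b):u\amalg e\to E$ followed by a weak equivalence $\rho:E\to e$. Then $a:u\to E$ is a $+$-cofibration and a weak equivalence. Define a $+$-fibration to be an $\{a\}$-injective fibration.

  We first claim that the acyclic $+$-fibrations are the acyclic fibrations $p$ for which $\Hom(e,p)$ is surjective. Such a $p$ lifts against all $+$-cofibrations, in particular against $a$. Conversely, suppose $p:X\to Y$ is an acyclic $+$-fibration and $y:e\to Y$. Lift $yq$ to a map $u\to X$, and extend this along $a$ to a lift $\ell$ of $y\rho$. Then $\ell b$ lifts $y$. This proves the claim, and with it one lifting axiom. To factor a map $X\to Y$ as a $+$-cofibration followed by an acyclic $+$-fibration, factor $X\amalg\coprod_{\Hom(e,Y)}e\to Y$ as a cofibration followed by an acyclic fibration.

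  For the other factorization, we construct maps
  \begin{equation*}
    X\longrightarrow Z\longrightarrow Z'\longrightarrow Z''\overset{p}{\longrightarrow}Y.
  \end{equation*}
  First factor $X\to Y$ as an acyclic cofibration $X\to Z$ followed by a fibration. Form $Z'$ by attaching one copy of $a$ for each commutative square from $a$ to $Z\to Y$. Then factor $Z'\to Y$ as an acyclic cofibration followed by a fibration $p$. The composite $j:X\to Z''$ is a $+$-cofibration which lifts against all $+$-fibrations. By Lemma \ref{lemma:virtual}, both $j$ and $w:Z\to Z''$ are weak equivalences.

  We claim that $p$ is already a $+$-fibration. Suppose given $x:u\to Z''$ and $y:E\to Y$ with $px=ya$, and work in the model category $\sC\downarrow Y$. Choose a path object
  \begin{equation*}
    Z''\overset{t}{\longrightarrow}P\xrightarrow{(\pi_0,\pi_1)}Z''\times_YZ''.
  \end{equation*}
  The object $u$ is cofibrant and $w$ is a weak equivalence between fibrant objects. So there are maps $x_0:u\to Z$ and $h:u\to P$ over $Y$ with $\pi_0h=wx_0$ and $\pi_1h=x$. The cell of $Z'$ indexed by $(x_0,y)$ gives a map $\ell:E\to Z''$ over $Y$ with $\ell a=wx_0$. Since $\pi_0$ is an acyclic fibration, there is a lift $g$ in
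  \begin{equation*}
    \xymatrix@C=4pc{u\amalg e\ar[r]^-{(h,\,t\ell b)}\ar[d]_{(a,b)} & P\ar[d]^{\pi_0}\\
      E\ar[r]_\ell\ar@{.>}[ur]^g & Z''.}
  \end{equation*}
  Then $\pi_1g$ solves the original lifting problem.

  If $X\to Y$ is an acyclic $+$-cofibration, then $p$ is an acyclic $+$-fibration, so $X\to Y$ is a retract of $j$. This gives the remaining lifting axiom, so $\sC^+$ is a model category. The $+$-cofibrations are closed under $\odot$ because $\emptyset\to e$ is the unit for $\odot$. Lemma \ref{lemma:virtual} gives the rest of the pushout-product axiom.

  Finally, let $\sD$ be a $\sC$-model category and $k$ a $+$-cofibration. Then $k\odot{-}$ preserves the (acyclic) cofibrations of $\sD$, as this holds for the generators. If $k$ is a weak equivalence and $f$ is a cofibration of $\sD$, then $u\otimes(k\odot f)\cong(u\otimes k)\odot f$ is acyclic. Hence so is $k\odot f$, by Theorem \ref{theorem:unit}.
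\end{proof}

\section{Cubical enrichments exist and are unique}\label{section:main}

\subsection{Intervals and cubical sets}\label{subsection:recall}
An \emph{interval} in a monoidal model category $\sC$ is a factorization
\begin{equation*}
  e\amalg e\xrightarrow{\partial_J=(d_0,d_1)}J\overset{s}{\longrightarrow}e
\end{equation*}
of the fold map. A \emph{cubical monoid} is an interval $I$ with an associative multiplication $\mu$ for which $d_1$ is a unit, $s$ is a monoid map, and $d_0$ is absorbing: $\mu(d_0\otimes I)=d_0s=\mu(I\otimes d_0)$. Maps of intervals and of cubical monoids preserve all the structure.

The box category $\QQ$ is the free monoidal category on an interval. Isaacson's site $\QQ_\Sigma$ is the free symmetric monoidal category on a cubical monoid. Their presheaf categories $\qSet$ and $\qsSet$ carry Day convolution products, and the inclusion $i:\QQ\to\QQ_\Sigma$ gives an adjunction $i_!\dashv i^\ast$ with $i_!$ strong monoidal. We'll use the following facts.
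\begin{enumerate}
\item[(Q1)] Intervals $J$ in $\sC$ correspond to cocontinuous strong monoidal functors $\Phi_J:\qSet\to\sC$, with $\Phi_J\square^1=J$. If $\sC$ is symmetric, cubical monoids $I$ correspond to cocontinuous strong symmetric monoidal functors $\Psi_I:\qsSet\to\sC$, and $\Psi_Ii_!\cong\Phi_I$. These are equivalences of categories, the maps of functors being the monoidal transformations (\cite{imkelly}, \cite[\S\S2--3]{isaacson}).
\item[(Q2)] The category $\qSet$ is a proper monoidal model category whose cofibrations are the monomorphisms, and realization $|{-}|:\qSet\to\sSet$ is a left Quillen equivalence \cite{cisinski}. With $\partial=\partial_{\square^1}$, the generating cofibrations are the maps $\partial^{\odot n}:\partial\square^n\to\square^n$. The generating acyclic cofibrations are the maps $\partial^{\odot m}\odot d_\varepsilon\odot\partial^{\odot n}$.
\item[(Q3)] The images of these maps under $i_!$ generate a symmetric monoidal model structure on $\qsSet$ which satisfies the monoid axiom. The functor $i^\ast$ preserves and reflects weak equivalences, and the monomorphisms of $\qsSet$ are closed under $\odot$ \cite[5.11, 5.17, 5.21, 5.22]{isaacson}.
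\end{enumerate}

\begin{definition}
  Suppose $\sC$ is symmetric. A \emph{$\qsSet$ enrichment} of $\sC$ is a cocontinuous strong symmetric monoidal functor $\Psi:\qsSet\to\sC$ such that $(K,X)\mapsto\Psi K\otimes X$ is a left Quillen bifunctor. A map of enrichments is a monoidal transformation.
\end{definition}
An enrichment $\Psi_I$ makes $\sC$ a $\qsSet$-model category whose product is a $\qsSet$-functor. Its mapping objects are $\sC(X,Y)_n=\Hom(I^{\otimes n}\otimes X,Y)$. For cofibrant $X$ and fibrant $Y$, they have the homotopy type of the Dwyer-Kan mapping spaces \cite[Theorem 9.11]{isaacson}.

\begin{definition}
  An interval $J$ is a \emph{cylinder} if $\partial_J$ is a cofibration and $s$ is a weak equivalence. It is a \emph{virtual cylinder} if $\partial_J$ is a virtual cofibration and $s$ is a weak equivalence.
\end{definition}

\begin{proposition}\label{prop:criterion}
  Suppose $I$ is a cubical monoid in a symmetric monoidal model category $\sC$. Then $\Psi_I$ is an enrichment if and only if $I$ is a virtual cylinder. If $I$ is a cylinder, then $\Psi_I:\qsSet\to\sC^+$ is left Quillen.
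\end{proposition}
\begin{proof}
  Suppose $I$ is a virtual cylinder. Then $d_0$ and $d_1$ are virtual cofibrations and weak equivalences. By (Q2), (Q3) and Lemma \ref{lemma:virtual}, $\Psi_I$ takes the generating cofibrations to virtual cofibrations. It takes the generating acyclic cofibrations to virtual cofibrations which are weak equivalences. A second application of Lemma \ref{lemma:virtual} shows that $\Psi_I$ is an enrichment. If $I$ is a cylinder, all these images are cofibrations of $\sC^+$.

  Conversely, suppose $\Psi_I$ is an enrichment. Then $\partial_I$ is a virtual cofibration and $d_0\otimes u$ is a weak equivalence. By Theorem \ref{theorem:unit}, $d_0$ is a weak equivalence, and hence so is $s$.
\end{proof}

\subsection{From intervals to cubical monoids}
In this subsection $\sC$ need not be symmetric.

\begin{lemma}\label{lemma:contract}
  Suppose $I$ is a cubical monoid and $\partial_I$ is a virtual cofibration. If there is a map of intervals $\varphi:J\to I$ with $J$ a virtual cylinder, then $I$ is a virtual cylinder.
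\end{lemma}
\begin{proof}
  Since $\emptyset\to I$ is a virtual cofibration, Lemma \ref{lemma:virtual} shows that the maps $d_0\otimes I$ and $d_1\otimes I$ from $I$ to $J\otimes I$ are weak equivalences. They have the common retraction $s\otimes I$, so they are equal in $\Ho\sC$. Their composites with $\mu\circ(\varphi\otimes I)$ are $d_0s$ and $\id_I$. As $sd_0=\id_e$, the map $s:I\to e$ is invertible in $\Ho\sC$.
\end{proof}

The functor $i^\ast$ is lax monoidal and preserves the unit, which is the terminal object on both sides. So $D=i^\ast\square^1_\Sigma$ is a cubical monoid in $\qSet$. The unit $\square^1\to D$ of the adjunction is a map of intervals. The counit $i_!D\to\square^1_\Sigma$ is a map of cubical monoids, being a component of a monoidal transformation. Set
\begin{equation*}
  \Gamma J=\Phi_J(D).
\end{equation*}
By (Q1), $\Gamma$ is a functor from intervals in $\sC$ to cubical monoids in $\sC$, and the unit gives a natural map of intervals $J\to\Gamma J$. If $\sC$ is symmetric and $I$ is a cubical monoid, applying $\Psi_I$ to the counit gives a natural map of cubical monoids $\Gamma I\to I$.

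\begin{proposition}\label{prop:gamma}
  If $\partial_J$ is a cofibration or a virtual cofibration, then so is $\partial_{\Gamma J}$. If in addition $J$ receives a map from a virtual cylinder, then $s:\Gamma J\to e$ is a weak equivalence. In particular, every monoidal model category contains a cubical monoid which is a cylinder.
\end{proposition}
\begin{proof}
  The only vertices of $D$ are $d_0$ and $d_1$. So the skeletal filtration \cite[Proposition 4.10]{isaacson} builds $\partial_D$ from the maps $\partial^{\odot n}$ with $n\ge1$. Hence
  \begin{equation*}
    \partial_{\Gamma J}\in\Cell\{\partial_J^{\odot n}\mid n\ge1\}.
  \end{equation*}
  This proves the first claim, and the second follows from Lemma \ref{lemma:contract}. For the last, factor the fold map of $e$ to obtain a cylinder $J$, and take $\Gamma J$.
\end{proof}

\begin{remark}
  Up to interchanging the endpoints, a cubical monoid which is a cylinder is an interval in the sense of Berger and Moerdijk \cite{bergermoerdijk}. Their construction of the Boardman-Vogt resolution assumes that one is given. Proposition \ref{prop:gamma} shows that one always exists.
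\end{remark}

\subsection{The enrichment theorem}

\begin{theorem}\label{theorem:main}
  Suppose $\sC$ is a symmetric monoidal model category.
  \begin{enumerate}
  \item $\sC$ has a $\qsSet$ enrichment $\Psi$. It may be chosen so that $\Psi:\qsSet\to\sC^+$ is left Quillen, and then it makes every $\sC$-model category a $\qsSet$-model category.
  \item The category of all $\qsSet$ enrichments of $\sC$ is contractible. More precisely, its identity functor is joined to a constant functor by a zig-zag of three natural transformations.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part (1) follows from Propositions \ref{prop:criterion} and \ref{prop:gamma} and Theorem \ref{theorem:plus}.

  By (Q1) and Proposition \ref{prop:criterion}, the category in (2) is equivalent to the category $\sE$ of cubical monoids which are virtual cylinders. Fix a cylinder $J$. For $I\in\sE$, let $I\vee J$ be the interval $I\amalg_{e\amalg e}J$. The map $\partial_{I\vee J}$ is $\partial_I$ followed by a cobase change of $\partial_J$, so it is a virtual cofibration. By Proposition \ref{prop:gamma}, every term of
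  \begin{equation*}
    I\longleftarrow\Gamma I\longrightarrow\Gamma(I\vee J)\longleftarrow\Gamma J
  \end{equation*}
  lies in $\sE$. These maps of cubical monoids are natural in $I$.
\end{proof}

\section{Three counterexamples}
We now show that the hypotheses left in Theorem \ref{theorem:main} are needed. Some authors omit the unit axiom from the definition of a monoidal model category. The theorem is then false.

\begin{proposition}
  There is a closed symmetric monoidal category with a combinatorial model structure which satisfies the pushout-product and monoid axioms and has no $\qsSet$ enrichment.
\end{proposition}
\begin{proof}
  Give $\Set\times\sSet$ the product
  \begin{equation*}
    (S,X)\otimes(T,Y)=\big(S\times T,\ (S\times Y)\amalg(X\times T)\big),
  \end{equation*}
  with unit $(\ast,\emptyset)$. Give $\sSet$ its usual model structure. Give $\Set$ the model structure in which all maps are weak equivalences and the cofibrations are the bijections. The generating (acyclic) cofibrations of the product model structure have the form $(\id_\emptyset,f)$. The pushout-product of two such maps is an isomorphism, and $(S,X)\otimes(\id_\emptyset,f)=(\id_\emptyset,S\times f)$. So both axioms hold.

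  Suppose an enrichment takes $\square^1_\Sigma$ to $(S,X)$. Tensoring with the cofibrant object $(\emptyset,\Delta[0])$, we find that $\{0,1\}\to S$ is injective and that the discrete simplicial set $S$ is contractible. This is absurd.
\end{proof}

If $\sC$ is not symmetric, an enrichment compatible with the product means a \emph{central} algebra structure \cite[Definition 4.1.10]{hovey}. This includes a natural isomorphism $\Psi K\otimes X\cong X\otimes\Psi K$ which is the canonical one when $K$ or $X$ is the unit.

\begin{proposition}\label{prop:nonsymmetric}
  There is no central monoidal left Quillen functor $\qsSet\to\qSet$.
\end{proposition}
\begin{proof}
  Such a functor would give a cylinder $I$ in $\qSet$ and a map $\tau:I\otimes I\to I\otimes I$. By naturality, $\tau$ interchanges the projections $p_1=I\otimes s$ and $p_2=s\otimes I$. Since $I$ is connected and $d_0\ne d_1$, it has a nondegenerate edge $x$. Let $z$ be the square $\tau(x\otimes x)$. Then $p_1z$ is not degenerate in the second coordinate, and $p_2z$ is not degenerate in the first.

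  On the other hand, a map in $\QQ$ into a product of two cubes is a product of two maps. So $z=a\otimes b$ with $a\in I_m$, $b\in I_n$ and $m+n=2$. If $m\le1$, then $p_1z$ is degenerate in the second coordinate. If $m=2$, then $p_2z$ is degenerate in both. Either way we have a contradiction.
\end{proof}

Finally, we cannot replace $\qsSet$ by $\sSet$, or by cubical sets with a commutative conjunction. An enrichment of $\qsSet$ over either would contradict the following.

\begin{proposition}\label{prop:noncommutative}
  No cubical monoid in $\qsSet$ which is a cylinder is commutative.
\end{proposition}
\begin{proof}
  The squares of $\square^m_\Sigma$ outside $\partial\square^m_\Sigma$ are the $m$-tuples of nonempty ordered conjunctions of $x_1,x_2$ in which no variable is repeated \cite[\S\S3.1, 5.3]{isaacson}. The transposition acts by interchanging $x_1$ and $x_2$, so it fixes such a square only when $m=0$. A cofibrant object is a retract of a cell complex. So each of its squares fixed by the transposition is a degeneracy of a vertex.

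  Now suppose $I$ is a commutative cubical monoid and a cylinder. It is cofibrant and connected, so some edge $x$ joins $d_1$ to a different vertex. The square $\mu(x\otimes x)$ is fixed by the transposition and has $x$ as a face. This is a contradiction.
\end{proof}

\part{Simplicial enrichments}\label{part:two}

\section{Locally presentable approximations}\label{section:approx}
The obstructions in Propositions \ref{prop:nonsymmetric} and \ref{prop:noncommutative} disappear if we allow monoidal Quillen equivalences. Dugger's simplicial replacement requires a left proper combinatorial model category, so our task is to produce one without losing the product.

Write $\gamma:\sC\to\sC_\infty$ for the $\infty$-categorical localization of a model category at its weak equivalences. We'll use three standard facts about it.
\begin{enumerate}
\item[(L1)] If $A^\bullet$ is a cosimplicial resolution, then $\Hom(A^\bullet,Y)\simeq\Map(\gamma A^0,\gamma Y)$, naturally in the fibrant object $Y$. The dual statement holds for simplicial resolutions \cite{dwyerkan}.
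\item[(L2)] The functor $\gamma$ preserves the colimit of a diagram on a well-founded poset whose latching maps are cofibrations. (Mapping the diagram into a simplicial resolution gives a Reedy fibrant diagram of simplicial sets, so this follows from (L1).)
\item[(L3)] Quillen adjunctions induce adjunctions of $\infty$-categories, and Quillen equivalences induce equivalences \cite{mazelgee}. If $\sC$ is combinatorial, then $\sC_\infty$ is presentable \cite[Proposition 1.3.4.22]{ha}.
\end{enumerate}

In this section and the next two, $\sC$ is a monoidal model category with cofibrant unit such that $\sC_\infty$ is presentable. Fix an uncountable regular cardinal $\kappa$ such that $\sC_\infty$ is $\kappa$-compactly generated. Fix also a cubical monoid $I$ which is a cylinder (Proposition \ref{prop:gamma}). By a closure process of length $\kappa$, choose a small full subcategory $\sA\subseteq\sC$ with the following properties:
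\begin{enumerate}
\item[(A1)] $\sA$ contains $e$ and $I$. Every $\kappa$-compact object of $\sC_\infty$ is represented by a cosimplicial resolution with terms in $\sA$.
\item[(A2)] $\sA$ is closed under $\otimes$ and, up to isomorphism, under $\kappa$-small colimits.
\item[(A3)] Every object of $\sA$ admits an acyclic cofibration to a fibrant object of $\sA$.
\end{enumerate}
We don't assume that the objects of $\sA$ are small in $\sC$ in any sense.

Let $\sP=\Ind_\kappa\sA$ be the free completion of $\sA$ under $\kappa$-filtered colimits. It is locally $\kappa$-presentable, its $\kappa$-presentable objects are those of $\sA$, and $\sA\to\sP$ preserves $\kappa$-small colimits. The product of $\sA$ extends to a product on $\sP$ which is cocontinuous in each variable. The inclusion $\sA\to\sC$ extends to a strong monoidal left adjoint
\begin{equation*}
  \xymatrix{L:\sP\ar@<0.5ex>[r] & \sC:R.\ar@<0.5ex>[l]}
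\end{equation*}
Let $\KK$ be the set of cofibrations of $\sC$ between objects of $\sA$. We call a map of $\sP$ a \emph{cofibration} if it lies in $\Cell\KK$. These maps are closed under $\odot$, and $L$ takes them to cofibrations. We won't need a model structure on $\sP$.

Let $H:\sP\to\sC_\infty$ be the left Kan extension of $\gamma|_\sA$. It is the unique extension preserving $\kappa$-filtered colimits \cite[\S5.3.5]{htt}. It comes with a natural map $\theta:H\to\gamma L$ which is the identity on $\sA$.

\begin{lemma}\label{lemma:theta}
  If $Z\in\sP$ is cofibrant, then $\theta_Z:HZ\to\gamma LZ$ is an equivalence.
\end{lemma}
\begin{proof}
  Equivalences are closed under retracts, so we may assume that $\emptyset\to Z$ is a transfinite composite of cobase changes of maps in $\KK$. By the fat small object argument \cite[Theorem 4.11 and Corollary 4.13]{mrv}, we can write
  \begin{equation}\label{eq:fat}
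    Z=\colim_{x\in P}Z_x,
  \end{equation}
  where $P$ is a well-founded $\kappa$-directed poset, each $Z_x$ lies in $\sA$, and each latching map is an isomorphism or a cobase change of a map in $\KK$. The functor $H$ preserves this colimit because it is $\kappa$-filtered, and $\gamma L$ preserves it by (L2).
\end{proof}

\begin{lemma}\label{lemma:key}
  Suppose $Y\in\sC$ is fibrant, $Z\in\sP$ is cofibrant, and $p:Z\to RY$ is $\KK$-injective. Then the adjoint $LZ\to Y$ is a weak equivalence.
\end{lemma}
\begin{proof}
  By Lemma \ref{lemma:theta}, it suffices to show that $HZ\to\gamma Y$ is an equivalence. The object $Z$ is the colimit of the $\kappa$-filtered category $\sA\downarrow Z$. Given $B\to Z$ in this category, choose $B\to B'$ as in (A3). Since $Y$ is fibrant, $B\to RY$ extends over $B'$. Since $p$ is $\KK$-injective, $B\to Z$ then extends over $B'$ as well. So the full subcategory $\sE\subseteq\sA\downarrow Z$ of maps with fibrant source is $\kappa$-filtered and cofinal.

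  Let $a\in\sC_\infty$ be $\kappa$-compact, with a resolution $A^\bullet$ as in (A1). Filtered colimits of simplicial sets are homotopy colimits, so (L1) gives
  \begin{equation*}
    \Map(a,HZ)\simeq\colim_{B\in\sE}\Map(a,\gamma B)\simeq\colim_{B\in\sE}\Hom(A^\bullet,B)\cong\Hom_\sP(A^\bullet,Z).
  \end{equation*}
  By naturality, the map to $\Map(a,\gamma Y)\simeq\Hom_\sP(A^\bullet,RY)$ is the one induced by $p$. It is an acyclic Kan fibration because the latching maps of $A^\bullet$ lie in $\KK$. The $\kappa$-compact objects detect equivalences in $\sC_\infty$, so we are done.
\end{proof}

\section{Monoidal cofibrant replacement}\label{section:coalgebras}
Ching and Riehl \cite{chingriehl} make every object of a combinatorial simplicial model category cofibrant by passing to coalgebras for a cofibrant replacement comonad; see also \cite{bourkehenry}. We'll adapt their idea. To give the coalgebras a product we need a lax monoidal replacement functor. To give them cylinders without an enrichment, we'll build the interval into that functor.

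\subsection{The replacement functor}

\begin{proposition}\label{prop:Q}
  There are a lax monoidal functor $Q:\sP\to\sP$ preserving $\kappa$-filtered colimits, with unit $\eta:e\to Qe$, and a monoidal transformation $\varepsilon:Q\to\id$ such that:
  \begin{enumerate}
  \item For all $X\in\sP$, the object $QX$ is cofibrant and $\varepsilon_X$ is $\KK$-injective.
  \item The map $\varepsilon_I$ has a section $\sigma_I$ with $Qs\circ\sigma_I=\eta s$ and $\sigma_Id_j=Qd_j\circ\eta$ for $j=0,1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Give the categories $\sP^\sA$ and $\Set^\sA$ of covariant functors their Day convolution products. Each such functor $F$ extends to $\sP$ so as to preserve $\kappa$-filtered colimits, and $F\mapsto FX$ is cocontinuous for every $X\in\sP$. Monoids in $\sP^\sA$ are lax monoidal functors, and their extensions are lax monoidal. The inclusion $\iota:\sA\to\sP$ is a monoid whose extension is the identity. We'll construct $Q$ as a monoid over $\iota$.

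  \emph{A class of objectwise cofibrations.} Write $h^A=\Hom(A,{-})$ for $A\in\sA$, and use a dot for copowers. For $m:S\to S'$ in $\Set^\sA$ and $k:Y\to Y'$ in $\sP$, let $m\boxtimes k$ be the corner map
  \begin{equation*}
    S\cdot Y'\amalg_{S\cdot Y}S'\cdot Y\longrightarrow S'\cdot Y'
  \end{equation*}
  in $\sP^\sA$. Then $(m\boxtimes k)\odot(m'\boxtimes k')\cong(m\odot m')\boxtimes(k\odot k')$. Let $\mathsf M$ be the set of iterated pushout-products of the maps $\emptyset\to h^A$ and $s^\ast:h^e\to h^I$, and put
  \begin{equation*}
    \mathsf S=\Cell\{m\boxtimes k\mid m\in\mathsf M,\ k\in\KK\}.
  \end{equation*}
  This class is closed under $\odot$. It contains $\emptyset\to\mathbf 1$, where $\mathbf 1=h^e\cdot e$ is the unit of $\sP^\sA$.

  We claim that each $m\in\mathsf M$ is injective at each $X\in\sP$. The target of $m$ is $h^B$ for some
  \begin{equation*}
    B=A_0\otimes I\otimes A_1\otimes\dotsb\otimes I\otimes A_n,
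  \end{equation*}
  with $n\ge0$ copies of $I$ displayed. The source of $m$ is the colimit of the functors $h^{B_T}$ over the nonempty subsets $T\subseteq\{1,\dotsc,n\}$, where $B_T$ has $e$ in place of the copies of $I$ indexed by $T$. Applying $d_0s$ to one copy at a time gives $n$ commuting idempotents on $B$. Let $V_t\subseteq\Hom(B,X)$ be the fixed set of the $t$th one. The projection $B\to B_T$ splits the product of the idempotents indexed by $T$, so it identifies $\Hom(B_T,X)$ with $\bigcap_{t\in T}V_t$. The colimit of these intersections is $\bigcup_tV_t$, which proves the claim.

  It follows that $(m\boxtimes k)(X)$ is a coproduct of an identity map and copies of $k$. Hence every map in $\mathsf S$ is a cofibration at every $X\in\sP$.

  \emph{Attaching free cells.} Let $\mathsf T$ be the free monoid functor on $\sP^\sA$. Suppose $M$ is a monoid such that $z:\emptyset\to M$ lies in $\mathsf S$, and $M\to M'$ is a cobase change in monoids of $\mathsf Tg$ for some $g\in\mathsf S$. Then $M\to M'$ is a countable composite of cobase changes of the maps
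  \begin{equation*}
    z\odot g\odot z\odot\dotsb\odot g\odot z.
  \end{equation*}
  This is the filtration in the proof of \cite[Lemma 6.2]{schwedeshipley}, whose construction makes no use of a symmetry. So $M\to M'$ lies in $\mathsf S$. Filtered colimits of monoids are computed in $\sP^\sA$. Therefore any monoid built from $\mathbf 1$ by transfinitely many such attachments has cofibrant values on all of $\sP$.

  \emph{The construction.} First attach the single cell $g=s^\ast\boxtimes\partial_I$. A map from its target $h^I\cdot I$ to a functor $F$ is a map $\sigma:I\to FI$, and its restriction along $g$ is the pair $(Fs\circ\sigma,\ \sigma\partial_I)$. For a monoid $F$ with unit $\eta$, the pair
  \begin{equation*}
    \big(\eta s,\ (Fd_0\circ\eta,\,Fd_1\circ\eta)\big)
  \end{equation*}
  defines a map from the source of $g$ to $F$, natural in $F$. Use it to attach $\mathsf Tg$ to $\mathbf 1$, and call the result $Q_0$. For $F=\iota$ this pair is the restriction of $\id_I$. So we get a monoid map $Q_0\to\iota$ together with a section at $I$ as in (2).

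  Now apply the small object argument, in the locally presentable category of monoids, to the maps $\mathsf T(h^A\cdot k)$ with $A\in\sA$ and $k\in\KK$. This gives a factorization $Q_0\to Q\overset{\varepsilon}{\to}\iota$. The monoid $Q$ inherits property (2) and has cofibrant values. By adjunction, $\varepsilon_A$ is $\KK$-injective for $A\in\sA$. Every $\varepsilon_X$ is a $\kappa$-filtered colimit of such maps, so it is $\KK$-injective too.
\end{proof}

\subsection{The model category of coalgebras}
Let $\sP_Q$ be the category of pairs $(X,\sigma)$, where $\sigma:X\to QX$ is a section of $\varepsilon_X$. Maps must commute with the sections. The forgetful functor $U:\sP_Q\to\sP$ creates colimits. The category $\sP_Q$ is an equifier in an inserter of accessible functors, so it is accessible \cite[2.72, 2.76]{adamekrosicky}. Hence it is locally presentable, and $U$ has a right adjoint $G$.

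Since $Q$ and $\varepsilon$ are monoidal, the maps
\begin{equation*}
  X\otimes Y\xrightarrow{\sigma\otimes\tau}QX\otimes QY\longrightarrow Q(X\otimes Y)
\end{equation*}
define a monoidal structure on $\sP_Q$ with unit $(e,\eta)$, and $U$ is strong monoidal. The product is cocontinuous in each variable, hence biclosed. Every $UX$ is a retract of $QUX$, so it is cofibrant. By Proposition \ref{prop:Q}(2), $(I,\sigma_I)$ is an interval in $\sP_Q$.

\begin{lemma}\label{lemma:counit}
  For all $Z\in\sP$, the counit $c:UGZ\to Z$ is $\KK$-injective.
\end{lemma}
\begin{proof}
  Factor $c$ as a cofibration $j:UGZ\to X$ followed by a $\KK$-injective map $p$. Let $\sigma$ be the structure map of $GZ$. A lift in
  \begin{equation*}
    \xymatrix@C=4pc{UGZ\ar[r]^{Qj\circ\sigma}\ar[d]_j & QX\ar[d]^{\varepsilon_X}\\
      X\ar@{=}[r]\ar@{.>}[ur] & X}
  \end{equation*}
  makes $X$ an object and $j$ a map of $\sP_Q$. The adjoint $X\to GZ$ of $p$ is a retraction of $j$, because $pj=c$. So $c$ is a retract of $p$.
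\end{proof}

\begin{theorem}\label{theorem:coalgebras}
  The category $\sP_Q$ is a combinatorial monoidal model category in which $f$ is a cofibration if and only if $Uf$ is one, and a weak equivalence if and only if $LUf$ is one. All of its objects are cofibrant, and $LU:\sP_Q\to\sC$ is a strong monoidal left Quillen equivalence.
\end{theorem}
\begin{proof}
  We use Smith's theorem \cite[Theorem 1.7 and Proposition 1.15]{beke}. The weak equivalences are closed under retracts and satisfy two-out-of-three, so there are four things to verify.
  \begin{enumerate}
  \item \emph{The cofibrations are generated by a set.} This holds for the preimage of $\Cell\KK$ under any cocontinuous functor between locally presentable categories \cite[Remark 3.8]{makkairosicky}.
  \item \emph{The weak equivalences form an accessible, accessibly embedded subcategory of the arrow category.} By Lemma \ref{lemma:theta}, they are the maps inverted by the accessible functor $HU:\sP_Q\to\sC_\infty$. Now apply the closure of accessible $\infty$-categories and accessible functors under pullback \cite[Proposition 5.4.6.6]{htt}.
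  \item \emph{The acyclic cofibrations are closed under cobase change and transfinite composition.} This holds because $LU$ preserves colimits and cofibrations.
  \item \emph{A map $p:X\to Y$ which lifts against all cofibrations is a weak equivalence.} We use the dual of Quillen's path object argument, as in \cite{hkrs}. Since $Y$ is cofibrant, $p$ has a section $t$. Lifting against the cofibration $\partial_I\otimes X$ gives a map $I\otimes X\to X$ over $Y$ whose ends are $tp$ and $\id_X$. Since $I\otimes LUX$ is a cylinder object for $LUX$, the map $LUp$ is invertible in $\Ho\sC$.
  \end{enumerate}
  The cofibrations are closed under $\odot$ because this is so in $\sP$. The acyclic part of the pushout-product axiom follows by applying $LU$.

  The left Quillen functor $LU$ reflects weak equivalences, and all objects of its source are cofibrant. For fibrant $Y\in\sC$, the counit $LUGRY\to Y$ is a weak equivalence by Lemmas \ref{lemma:counit} and \ref{lemma:key}. So $LU$ is a Quillen equivalence \cite[Corollary 1.3.16]{hovey}.
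\end{proof}

\section{Presheaves of symmetric cubical sets}\label{section:presheaves}
The functor $Q$ need not respect a symmetry on $\sC$, so the symmetric case needs another construction. We'll use a presentation in the style of Dugger \cite{duggerpresentations}. This use of the cubical enrichment was proposed in the introduction of \cite{isaacson}, and such presentations appear for combinatorial categories in \cite{bayindirchorny,arakawa}. Theorem \ref{theorem:main} and Lemma \ref{lemma:key} let us dispense with combinatoriality. We begin with a standard lemma.

\begin{lemma}\label{lemma:generation}
  Suppose $\sN$ is a left Bousfield localization of a left proper model category $\sM$. Let $S$ consist of the acyclic cofibrations of $\sM$ and the acyclic cofibrations of $\sN$ with cofibrant source. Then $\Cell S$ contains every acyclic cofibration of $\sN$.
\end{lemma}
\begin{proof}
  Suppose $j:X\to Y$ is an acyclic cofibration of $\sN$. Choose a cofibration $j':X'\to Y'$ between cofibrant objects and a map $j'\to j$ whose components are weak equivalences in $\sM$. Then $j'\in S$. By left properness, $X\amalg_{X'}Y'\to Y$ is a weak equivalence in $\sM$. Factor it in $\sM$ as an acyclic cofibration followed by an acyclic fibration $Y''\to Y$. Then $j$ is a retract of $X\to Y''$, which lies in $\Cell S$.
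\end{proof}

\begin{theorem}\label{theorem:presheaves}
  Suppose $\sC$ is symmetric. There is a strong symmetric monoidal left Quillen equivalence $\sN\to\sC$, where $\sN$ is a left proper combinatorial symmetric monoidal model category with cofibrant unit whose generating cofibrations have cofibrant sources.
\end{theorem}
\begin{proof}
  Enrich $\sC$ by $\Psi_I$, and let $\sB$ be the full $\qsSet$-subcategory on the cofibrant objects of $\sA$. It is symmetric monoidal. Let $\sM=\qsSet^{\sB^\Op}$ be its category of enriched presheaves, with the Day convolution product, and write $[B]$ for the representables. The inclusion of $\sB$ extends to a strong symmetric monoidal functor $F:\sM\to\sC$ \cite{imkelly}, with right adjoint $NY=\sC({-},Y)$.

  By the monoid axiom in (Q3), $\sM$ has a projective model structure. It is generated by the maps $[B]\otimes k$, where $k$ is a generating (acyclic) cofibration of $\qsSet$. These have cofibrant sources, and the unit $[e]$ is cofibrant. The model structure is monoidal because
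  \begin{equation*}
    ([B]\otimes k)\odot([B']\otimes k')\cong[B\otimes B']\otimes(k\odot k').
  \end{equation*}
  Its cofibrations are objectwise monomorphisms by (Q3). The functors $X\mapsto|i^\ast X(B)|$ from $\sM$ to $\sSet$ therefore preserve cofibrations. They also preserve colimits, and they jointly preserve and reflect weak equivalences. So $\sM$ is left proper, and its filtered colimits are homotopy colimits. The functor $F$ is left Quillen, since $F([B]\otimes k)\cong\Psi_Ik\otimes B$.

  Suppose $Y\in\sC$ is fibrant. By the small object argument, choose a $\KK$-injective map $p:Z\to RY$ with $Z$ a $\KK$-cell complex. Write $Z=\colim Z_x$ as in \eqref{eq:fat}; each $Z_x$ lies in $\sB$. On $n$-cubes at $B\in\sB$, the map $\colim_x[Z_x]\to NY$ is
  \begin{equation*}
    \Hom_\sP(I^{\otimes n}\otimes B,Z)\longrightarrow\Hom_\sP(I^{\otimes n}\otimes B,RY).
  \end{equation*}
  It is an acyclic fibration, because $p$ lifts against the maps $\partial_I^{\odot n}\otimes B\in\KK$. So $NY$ is the homotopy colimit of the cofibrant objects $[Z_x]$. Since $F[Z_x]\cong Z_x$, the derived counit at $Y$ is the map $\colim_x\gamma Z_x=HZ\to\gamma Y$. This is an equivalence by Lemmas \ref{lemma:theta} and \ref{lemma:key}.

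  Thus $\mathbf LF:\sM_\infty\to\sC_\infty$ is a functor between presentable $\infty$-categories with a fully faithful right adjoint. It is therefore the localization at a set of maps \cite[\S5.5.4]{htt}. Let $\sN$ be the left Bousfield localization of $\sM$ at this set. It exists and is left proper and combinatorial \cite[Theorem 4.7]{barwick}. A map between cofibrant objects is a weak equivalence in $\sN$ if and only if $F$ takes it to a weak equivalence. By Lemma \ref{lemma:generation}, $F:\sN\to\sC$ is left Quillen, and by construction it is a Quillen equivalence.

  It remains to check the acyclic part of the pushout-product axiom in $\sN$. By Lemma \ref{lemma:generation}, we need only consider $j\odot g$, where $g$ is a generating cofibration and $j$ is an acyclic cofibration with cofibrant source. This is a cofibration between cofibrant objects, and $F(j\odot g)\cong Fj\odot Fg$ is a weak equivalence.
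\end{proof}

\section{Simplicial replacements for monoidal model categories}
A \emph{simplicial monoidal model category} with cofibrant unit is a monoidal model category equipped with a central strong monoidal left Quillen functor from $\sSet$ \cite[\S4.2]{hovey}. In the symmetric case we require this functor to be symmetric.

Suppose $\sN$ is a left proper combinatorial model category. Dugger proves in \cite[\S\S5--6]{duggerreplacing} that the Reedy model structure on the category $s\sN$ of simplicial objects has a left Bousfield localization with the following properties. Its weak equivalences are the maps inducing weak equivalences on homotopy colimits. It is left proper and combinatorial, and it is simplicial for the action $(K\cdot X)_n=K_n\cdot X_n$. The constant diagram functor $c:\sN\to s\sN$ is a left Quillen equivalence. We give $s\sN$ this model structure.

\begin{proposition}\label{prop:simplicial}
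  Suppose $\sN$ is a left proper combinatorial monoidal model category with cofibrant unit whose generating cofibrations have cofibrant sources. Then the levelwise product makes $s\sN$ a simplicial monoidal model category, and $c$ is strong monoidal. If $\sN$ is symmetric, so are $s\sN$ and $c$.
\end{proposition}
\begin{proof}
  The levelwise product is cocontinuous in each variable, hence biclosed, and its unit $ce$ is cofibrant. The functor $K\mapsto K\cdot ce$ is strong monoidal and left Quillen. It is central by means of the isomorphisms
  \begin{equation*}
    (K\cdot ce)\otimes X\cong K\cdot X\cong X\otimes(K\cdot ce).
  \end{equation*}
  We use it to regard maps of simplicial sets as maps of $s\sN$. Only the pushout-product axiom needs proof.

  The Reedy (acyclic) cofibrations are generated by the maps $k\odot cg$, where $k$ is a monomorphism of simplicial sets and $g$ is an (acyclic) cofibration of $\sN$. We have
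  \begin{equation*}
    (k\odot cg)\odot(k'\odot cg')\cong(k\odot k')\odot c(g\odot g'),
  \end{equation*}
  so the Reedy structure is monoidal. It is also left proper. By Lemma \ref{lemma:generation}, it remains to treat the products of $k\odot cg$ with an acyclic cofibration $j$ of $s\sN$ with cofibrant source. We may assume that $g:A\to B$ is a generating cofibration of $\sN$.

  We have $j\odot(k\odot cg)\cong j'\odot cg$, where $j'=k\odot j$. Since $s\sN$ is simplicial, $j'$ is an acyclic cofibration between cofibrant objects. The functors ${-}\otimes A$ and ${-}\otimes B$ are left Quillen, so they commute with homotopy colimits of levelwise cofibrant diagrams. Hence the cofibrations $j'\otimes cA$ and $j'\otimes cB$ are acyclic. The second is a cobase change of the first followed by $j'\odot cg$. So $j'\odot cg$ is acyclic by two-out-of-three. The same argument applies to $(k\odot cg)\odot j$.
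\end{proof}

\begin{theorem}\label{theorem:hovey}
  For a monoidal model category $\sC$, the following are equivalent:
  \begin{enumerate}
  \item The $\infty$-category $\sC_\infty$ is presentable.
  \item As a model category, $\sC$ is joined to a combinatorial model category by a zig-zag of Quillen equivalences.
  \item There is a chain of monoidal model categories and strong monoidal left Quillen equivalences
    \begin{equation*}
      \sC\longrightarrow\sC^+\longleftarrow\sN\longrightarrow s\sN
    \end{equation*}
    in which $s\sN$ is a left proper combinatorial simplicial monoidal model category with cofibrant unit.
  \end{enumerate}
  If these hold and $\sC$ is symmetric, the categories and functors in (3) may be chosen symmetric.
\end{theorem}
\begin{proof}
  Clearly (3) implies (2), and (2) implies (1) by (L3). Assume (1). Theorem \ref{theorem:plus} gives the first arrow, and $\sC^+$ satisfies the assumptions of Section \ref{section:approx}. Theorem \ref{theorem:coalgebras} gives the second arrow; its source is left proper because all of its objects are cofibrant. In the symmetric case, use Theorem \ref{theorem:presheaves} instead. Proposition \ref{prop:simplicial} gives the third arrow.
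\end{proof}

\begin{remark}
  Presentability is necessary if the simplicial replacement is to be combinatorial. Hovey's problem does not ask for that, and we don't know whether a monoidal model category with non-presentable $\sC_\infty$ always has a simplicial monoidal replacement. If it is symmetric, Theorem \ref{theorem:main} still enriches it over a symmetric monoidal model for spaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adamekrosicky}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

\bibitem{arakawa}
K.~Arakawa, \emph{On the equivalence of two approaches to multiplicative homotopy theories}, arXiv:2603.23018, 2026.

\bibitem{barwick}
C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010).

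\bibitem{bayindirchorny}
H.~\"O. Bay{\i}nd{\i}r and B.~Chorny, \emph{Admissible replacements for simplicial monoidal model categories}, Algebr. Geom. Topol. \textbf{23} (2023), 43--73.

\bibitem{beke}
T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem{bergermoerdijk}
C.~Berger and I.~Moerdijk, \emph{The Boardman-Vogt resolution of operads in monoidal model categories}, Topology \textbf{45} (2006).

\bibitem{bourkehenry}
J.~Bourke and S.~Henry, \emph{Algebraically cofibrant and fibrant objects revisited}, arXiv:2005.05384.

\bibitem{chingriehl}
M.~Ching and E.~Riehl, \emph{Coalgebraic models for combinatorial model categories}, arXiv:1403.5303.

\bibitem{cisinski}
D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem{duggerpresentations}
D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001).

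\bibitem{duggerreplacing}
D.~Dugger, \emph{Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. \textbf{353} (2001), 5003--5027.

\bibitem{dwyerkan}
W.~G. Dwyer and D.~M. Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980).

\bibitem{hkrs}
K.~Hess, M.~K\c{e}dziorek, E.~Riehl, and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, arXiv:1509.08154.

\bibitem{hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, American Mathematical Society, 1999.

\bibitem{hoveylist}
M.~Hovey, \emph{Algebraic topology problem list: model categories}, online list.

\bibitem{imkelly}
G.~B. Im and G.~M. Kelly, \emph{A universal property of the convolution monoidal structure}, J. Pure Appl. Algebra \textbf{43} (1986).

\bibitem{isaacson}
S.~B. Isaacson, \emph{Symmetric cubical sets}, J. Pure Appl. Algebra \textbf{215} (2011). Numbering follows arXiv:0910.4948.

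\bibitem{lawson}
T.~Lawson, \emph{Localization of enriched categories and cubical sets}, arXiv:1602.05313.

\bibitem{htt}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton University Press, 2009.

\bibitem{ha}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{makkairosicky}
M.~Makkai and J.~Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra \textbf{218} (2014); arXiv:1304.7572.

\bibitem{mrv}
M.~Makkai, J.~Rosick\'y, and L.~Vok\v{r}\'{\i}nek, \emph{On a fat small object argument}, Adv. Math. \textbf{254} (2014); arXiv:1304.6974.

\bibitem{mazelgee}
A.~Mazel-Gee, \emph{Quillen adjunctions induce adjunctions of quasicategories}, New York J. Math. \textbf{22} (2016).

\bibitem{muro}
F.~Muro, \emph{On the unit of a monoidal model category}, Topology Appl. \textbf{191} (2015); arXiv:1411.1349.

\bibitem{nikolaussagave}
T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. \textbf{17} (2017).

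\bibitem{rss}
C.~Rezk, S.~Schwede, and B.~Shipley, \emph{Simplicial structures on model categories and functors}, Amer. J. Math. \textbf{123} (2001).

\bibitem{schwedeshipley}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. (3) \textbf{80} (2000).

\end{thebibliography}

\end{document}
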